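\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,float}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ve}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\fr}{\mathfrak}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm U}

\title{Uniformization of H-type manifolds and the Bazaikin spaces}
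\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify sub-Riemannian manifolds modelled on groups of Heisenberg type in a range of high coranks, without assuming a foliation. Every H-type distribution whose rank and corank are $(8,6)$, $(16,7)$ or $(32,9)$, and every integrable one of corank five, is locally the quotient of a real flag manifold by a one-parameter group. We determine all the closed simply connected examples. In dimension $13$ they are exactly the positively curved Bazaikin spaces, which thereby receive a characterization that involves no metric. In dimensions $23$ and $41$ they form families with infinitely many homeomorphism types.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Kaplan's groups of Heisenberg type \cite{Kaplan} are the two-step nilpotent groups whose bracket is given by a Clifford module. An \emph{H-type manifold} is a sub-Riemannian manifold that is infinitesimally such a group at every point. We write $n$ for the rank of the horizontal distribution $\Ho$ and $m$ for its corank. Contact manifolds ($m=1$) and quaternionic contact manifolds ($m=3$) are the familiar cases.

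Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV} proposed H-type manifolds as a common setting for sub-Riemannian geometric analysis, a program continued in \cite{BGRV2,Grong,BMLV}. They studied the case in which $\Ho$ is orthogonal to a totally geodesic Riemannian foliation. Using \cite{MS}, they classified the H-type submersions whose Clifford structure is parallel and has a nonzero structure constant. For $m\ge5$, every space on their list is a homogeneous sphere bundle, or projective space bundle, over a symmetric space.

The foliation is an additional structure, and the definition of an H-type manifold does not provide one. This leaves a basic question: \emph{what are the H-type manifolds of high corank, and are the closed simply connected ones all on that list?} In corank at least five, the answer was known when $(n,m)$ is $(8,7)$ or $(16,8)$. In these two cases every H-type distribution is locally that of the group \cite{Yamaguchi,Biquard,KS}.

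We answer the question for $(8,6)$, $(16,7)$ and $(32,9)$, with no hypothesis other than the symbol. We also answer it in corank five, in every rank, under an integrability condition. This condition extends to unfoliated manifolds the horizontal parallelism of the torsion used in \cite{BGRV}. All irreducible Clifford modules with $5\le m\le9$ are thereby covered. The homogeneous spaces of \cite{BGRV} with these symbols turn out to be the most symmetric members of infinite families.

\subsection{Main results}

Our first result, Theorem \ref{thm:local}, is a local classification. To each of the above symbols we attach a flag manifold $X$ of dimension $n+m+1$ of one of the real simple Lie algebras
\[
\fr{so}^*(2k+8),\qquad \fr e_{6(-14)},\qquad \fr e_{7(-25)},\qquad \fr f_{4(-20)},\qquad \fr e_{6(-26)}.
\]
It carries an invariant distribution $\D$ of rank $n$. The bundle $TX/\D$ has a conformal structure, which is Lorentzian in the first three cases and Euclidean in the last two. We prove that the distributions in question are exactly the local quotients of $(X,\D)$ by an element $\xi$ of the Lie algebra that is timelike, respectively nonzero, modulo $\D$.

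Our second result, Theorem \ref{thm:closed}, lists the closed simply connected examples. It is summarized in Table \ref{tab:closed}. In the Lorentzian cases $X$ is an orbit in $\Lambda^2\C^{k+4}$, $\C^{16}$ or $\C^{27}$. The examples are its quotients by the linear circle actions whose weights are positive and satisfy a coprimality condition. The circle with all weights equal to $1$ gives the homogeneous space of \cite{BGRV}.

\begin{table}[H]
\centering\small
\begin{tabular}{|l|c|c|l|}
\hline
$(n,m)$ & Dimension & Hypothesis & Closed simply connected examples\\
\hline\hline
$(8,5)$ & $13$ & integrable & the positively curved Bazaikin spaces\\
$(8k,5)$ & $8k+5$ & integrable & circle quotients of $\Un(k+4)/(\Sp(2)\times\Un(k))$\\
$(16,7)^+$ & $23$ & none & circle quotients of $\Spin(10)/\Spin(7)$\\
$(32,9)$ & $41$ & none & circle quotients of $E_6/\Spin(9)$\\
$(8,6)$, $(16,7)^-$ & $14$, $23$ & none & there are none\\
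\hline
$(8,7)$, $(16,8)$ & $15$, $24$ & none & $S^{15}$, $F_4/\Spin(8)$ (previously known)\\
\hline
\end{tabular}
\caption{The classification. The sign records whether the Clifford module is isotypic.}
\label{tab:closed}
\end{table}

The first line connects the subject with positive sectional curvature. Bazaikin \cite{Bazaikin} found an infinite family of positively curved $13$-manifolds $B_q$, indexed by five odd integers subject to coprimality conditions and to the inequalities $q_i+q_j>0$. These inequalities came from a curvature computation. Here they say that a vector field is timelike. We obtain in Corollary \ref{cor:baz}:
\begin{quote}\itshape
A closed simply connected $13$-manifold carries an integrable H-type distribution of rank $8$ if and only if it is diffeomorphic to a Bazaikin space $B_q$ with $q_i+q_j>0$ for all $i<j$.
\end{quote}
In this dimension, integrability means that a canonical almost CR structure is a CR structure. More generally, consider the closed simply connected integrable H-type manifolds of dimension at least $13$ with $n\le2m$. They are $S^{15}$, the Wallach space $F_4/\Spin(8)$, and these Bazaikin spaces. Apart from the sphere, this is precisely the list in \cite{Ziller} of the simply connected positively curved manifolds of dimension at least $13$ that are not rank one symmetric spaces.

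The third and fourth lines of the table each contain infinitely many homeomorphism types (Corollary \ref{cor:infinite}). To our knowledge these give the first infinite families of closed simply connected manifolds with a fat distribution of corank $7$ or $9$ and fixed rank.

Describing a geometry as the quotient of a flat parabolic geometry by a transverse symmetry is an idea from the theory of Bochner--K\"ahler metrics \cite{Bryant} and special symplectic connections \cite{CaSch}. The flatness of the geometries modelled on $X$ is due to Yamaguchi \cite{Yamaguchi}. Our main task is to produce the extra dimension from the distribution alone. We show that the obstruction is a cohomology class whose product with a nonzero central vector vanishes. Kostant's theorem identifies this product with a Cartan product, which has no zero divisors.

We do not treat the remaining Clifford modules. We also do not know whether integrability can be dropped for closed simply connected manifolds of corank five.

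\section{H-type distributions}

\subsection{Symbols and integrability}\label{s:symbols}

An \emph{H-type algebra} is a graded Lie algebra $\fr n=H\oplus V$, with $H$ in degree $-1$ and $V$ in degree $-2$, that has inner products for which
\[
\langle J_zx,y\rangle=\langle z,[x,y]\rangle,\qquad J_z^2=-|z|^2\,\mathrm{Id}.
\]
Put $n=\dim H$ and $m=\dim V$. For the pairs $(n,m)$ in Table \ref{tab:closed} the algebra is unique, except that for $(16,7)$ there is an isotypic one $(16,7)^+$ and a non-isotypic one $(16,7)^-$. The group $G_0$ of graded automorphisms has Lie algebra
\[
\fr g_0=\fr{so}(V)\oplus\fr k\oplus\R E,
\]
where $E$ is the grading derivation and $\fr k$ acts trivially on $V$ \cite{Saal,AS}. The algebras $\fr k$ that we need appear in Table \ref{tab:models}. We set $\fr g=\fr n\oplus\fr g_0$.

\begin{definition}
A smooth distribution $\Ho$ on a connected manifold $M$ has \emph{type} $\fr n$ if, at every point $p$, the space $\Ho_p\oplus(T_pM/\Ho_p)$ with the Levi bracket $\mathcal L(Y,Z)=[Y,Z]\bmod\Ho$ is isomorphic to $\fr n$ as a graded Lie algebra.
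\end{definition}

The isomorphisms, called \emph{frames}, form a principal $G_0$-bundle. An H-type metric is a reduction of this bundle to the maximal compact subgroup of isometric automorphisms. Such reductions always exist, and none will be used. An \emph{equivalence} is a diffeomorphism that preserves the distributions.

A \emph{compatible pair} consists of a complement $\Ve$ to $\Ho$ and a linear connection $\nabla$ preserving $\Ho$, $\Ve$ and $\mathcal L$. In other words, it is a complement together with a connection on the frame bundle.

\begin{definition}\label{def:int}
The distribution $\Ho$ is \emph{integrable} if near every point there is a compatible pair whose torsion satisfies
\[
T(\Ho,\Ho)\subset\Ve,\qquad T(\Ho,\Ve)\subset\Ho.
\]
\end{definition}

The word is used as for quaternionic contact structures in dimension seven \cite{Duchemin}, and does not refer to involutivity.

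\begin{example}\label{ex:fol}
The definition involves only horizontal covariant derivatives. Hence the Bott connection shows that every H-type foliation with horizontally parallel torsion \cite{BGRV} has an integrable horizontal distribution. This includes all the spaces classified there.
\end{example}

Give $H^*$ weight $1$ and $V^*$ weight $2$. A cochain on $\fr n$ with values in $\fr g$ has \emph{homogeneity} $j$ if it raises degrees by $j$. We denote the Chevalley--Eilenberg differential of $\fr n$ by $\partial$.

A compatible pair and a local frame define a $\fr g$-valued one-form $\varpi=\varpi_{-2}+\varpi_{-1}+\varpi_0$, made of the coframe and the connection form. We use the coframe to regard differential forms as functions with values in $\Lambda\fr n^*$. If the component of lowest weight of a form $\sigma$ is $\sigma_j$, then
\begin{equation}\label{eq:leading}
d\sigma=\partial\sigma_j+(\text{terms of weight}>j).
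\end{equation}
The curvature $\kappa=d\varpi+\frac12[\varpi,\varpi]$ is a function with values in $\Lambda^2\fr n^*\otimes\fr g$. It has components $\kappa_1,\kappa_2,\dots$ of positive homogeneity. We recall three standard facts \cite[\S3.1]{CS}.
\begin{itemize}
\item The component $\kappa_1$ consists of the two parts of the torsion that vanish in Definition \ref{def:int}.
\item By the Bianchi identity, $\partial\kappa_1=0$. If $\kappa_1=0$, then $\partial\kappa_2=0$.
\item Changing the compatible pair changes $\kappa_1$ by $\partial\psi$, where $\psi$ is an arbitrary function with values in the one-cochains of homogeneity one.
\end{itemize}
Thus $\Ho$ is integrable if and only if $\kappa_1$ is a coboundary at every point.

\subsection{The models}

Each row of Table \ref{tab:models} specifies a real simple Lie algebra with a grading $\fr s=\fr s_{-2}\oplus\dots\oplus\fr s_2$, given by the indicated crossed nodes in Bourbaki's numbering. For $k=1$ the crossed nodes are $4$ and $5$. The complexified gradings are listed in \cite{AS}, and the real forms are read from the Satake diagrams. Put
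\[
H=\fr s_{-1},\qquad W=\fr s_{-2},\qquad \fr m=H\oplus W.
\]
In every row $\fr s_0=\fr{so}(W)\oplus\fr k\oplus\R E$. Here $E$ is the grading element, $\fr k$ acts trivially on $W$, and $H$ is a sum of spin representations.

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\fr n$ & $\fr k$ & $\fr s$ & Nodes & $W$ & $X$\\
\hline\hline
$(8k,5)$ & $\fr{so}^*(2k)$ & $\fr{so}^*(2k+8)$ & $4$ & $\R^{5,1}$ & $\Un(k+4)/(\Sp(2)\times\Un(k))$\\
$(16,7)^+$ & $\fr{so}(2)$ & $\fr e_{6(-14)}$ & $1,6$ & $\R^{7,1}$ & $\Spin(10)/\Spin(7)$\\
$(32,9)$ & $\fr{sl}_2(\R)$ & $\fr e_{7(-25)}$ & $6$ & $\R^{9,1}$ & $E_6/\Spin(9)$\\
\hline
$(8,6)$ & $0$ & $\fr f_{4(-20)}$ & $4$ & $\R^7$ & $S^{15}$\\
$(16,7)^-$ & $\fr{so}(1,1)$ & $\fr e_{6(-26)}$ & $1,6$ & $\R^8$ & $F_4/\Spin(8)$\\
\hline
\end{tabular}
\caption{The Lorentzian and Euclidean models.}
\label{tab:models}
\end{table}

The manifold $X$ is the flag manifold of the parabolic subalgebra $\fr s_{\ge0}$. Let $S$ be the group of automorphisms of $\fr s$ that preserve its conjugacy class, so that $S$ acts on $X$. The subspace $H$ defines an $S$-invariant distribution $\D$ on $X$ with symbol $\fr m$.

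The Bruhat cells of $X$ of positive dimension have dimension at least the multiplicity of a crossed restricted root, which is $4$ or $8$. Therefore
\begin{equation}\label{eq:connected}
X\text{ is closed and $3$-connected}
\end{equation}
(see \cite{DKV} for the cell decomposition).

A vector of $W$, or of a fibre of $TX/\D$, is \emph{admissible} if it is timelike in the Lorentzian rows, or nonzero in the Euclidean rows. The group of graded automorphisms is transitive on admissible lines. Fix an admissible $z_0\in W$, and let $V=z_0^\perp$.

\begin{lemma}\label{lem:model}
The quotient $\fr m/\R z_0=H\oplus V$ is the H-type algebra $\fr n$ of the same row. Its algebra $\fr g_0$ is the stabilizer of $\R z_0$ in $\fr s_0$. The map $\ad z_0:\fr s_1\to H$ is bijective.
\end{lemma}

\begin{proof}
Let $B$ be the Killing form. Choose a Cartan involution $\vartheta$ with $\vartheta E=-E$ for which $z_0$ and $V$ are orthogonal with respect to $\langle\cdot,\cdot\rangle=-B(\cdot,\vartheta\,\cdot)$. For $z\in W$ and $x,y\in H$ we have $\langle z,[x,y]\rangle=\langle J_zx,y\rangle$, where $J_zx=[z,\vartheta x]$. Hence $J_z^2=\ad[z,\vartheta z]$ on $H$.

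Now $B([z,\vartheta z],A)=-\langle z,[A,z]\rangle$ for $A\in\fr s_0$. If $z\in V$ or $z=z_0$, this vanishes on $\fr{so}(W)\oplus\fr k$. So $[z,\vartheta z]$ is a fixed nonzero multiple of $|z|^2E$. After rescaling, this gives the H-type identity on $V$. It also gives the invertibility of $J_{z_0}$.

The stabilizer $\fr{so}(V)\oplus\fr k\oplus\R E$ acts faithfully on the quotient. Comparison with the derivation algebras of H-type algebras \cite{Saal} shows that it is all of $\fr g_0$, and distinguishes the two cases $(16,7)^\pm$.
\end{proof}

Let $\zeta\in\fr m^*$ vanish on $H\oplus V$, with $\zeta(z_0)=1$. Define $\omega_0\in\Lambda^2H^*$ and $\chi\in\fr g_0^*$ by
\[
\omega_0(x,y)=\zeta([x,y]),\qquad [A,z_0]=\chi(A)z_0 .
\]
Then $\omega_0$ is symplectic, and $\omega_0(Ax,y)+\omega_0(x,Ay)=\chi(A)\omega_0(x,y)$.

In each row, $\omega_0$ spans the two-forms on $H$ that are invariant under $\ker\chi=\fr{so}(V)\oplus\fr k$. Indeed, for $m$ odd, $H_\C$ is the tensor product of the spin representation and the defining representation of $\fr k_\C$, and exactly one product of their invariant forms is skew. For $m=6$, it is the sum of two dual half-spin representations. The line $\R\omega_0$ is therefore $G_0$-invariant. Consequently every distribution of type $\fr n$ has a canonical line bundle
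\[
\ell\subset\Lambda^2\Ho^*.
\]

\subsection{Cohomology of the models}

We write $\delta$ for the differential of $\fr m$, and give $W^*$ weight $2$. We use Kostant's theorem \cite{Kostant} in the following form, after complexification.

For an element $w$ of the Weyl group, let $\Phi_w$ be the set of positive roots $\alpha$ with $w^{-1}\alpha<0$. Call $w$ \emph{reduced} if all roots in $\Phi_w$ have positive degree. Identify $\fr m^*$ with $\fr s_1\oplus\fr s_2$, let $v_w\in\Lambda\fr m^*$ be the product of the root vectors of $\Phi_w$, and let $\theta$ be the highest root. Then
\[
H^q(\fr m)=\bigoplus_wA_w,\qquad H^q(\fr m,\fr s)=\bigoplus_wB_w,
\]
where $w$ runs over the reduced elements of length $q$. The $\fr s_0$-modules $A_w$ and $B_w$ are irreducible. Their lowest weight vectors are represented by $v_w$ and by $v_w\otimes v_{-w\theta}$, where $v_{-w\theta}$ is a root vector. Each $B_w$ occurs exactly once in $\Lambda^q\fr m^*\otimes\fr s$.

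\begin{lemma}\label{lem:kostant}
In every row of Table \ref{tab:models} the following hold.
\begin{enumerate}[\rm(a)]
\item The map $\delta$ is injective on $\Lambda^2\fr m^*$ in weights $\ge3$, and on $\Lambda^3\fr m^*$ in weights $\ge5$.
\item The space $H^2(\fr m,\fr s)$ has no component of positive homogeneity.
\item The map $H^3(\fr m)\to H^3(\fr m,\fr s)$, $\gamma\mapsto\gamma\otimes z_0$, is injective if $m\ge6$. If $m=5$, its kernel lies in the summands $A_w$ with $w=s_4s_3s_2$ or, when $k=1$, $w=s_5s_3s_2$. These summands have weight $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\Phi_w$ contains a root $\beta$ of degree two. It then contains a member of each pair of degree one roots with sum $\beta$. The number of such pairs is half the rank of the $\beta$-component of the bracket on $H_\C$. Among the nonzero elements of $W_\C^*$, the rank is smallest for null ones. For these it is $n/2$, by the Clifford relation. So there are at least $n/4\ge2$ pairs.

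It follows that $H^2(\fr m)$ has weight $2$, and that $H^3(\fr m)$ has weights at most $4$. There are no one-cochains of weight $\ge3$ and no two-cochains of weight $\ge5$. Hence cocycles in the stated ranges vanish.

(b) The root $\theta$ is the fundamental weight of the node $c=2,2,1,1$ in types $D,E_6,E_7,F_4$ respectively. So $w\theta=\theta$ unless $s_c$ occurs in $w$. Every connected component of the support of a reduced element contains a crossed node. The distance from $c$ to the crossed nodes is $2,3,4,3$ respectively. Thus $w\theta=\theta$ for all reduced elements of length at most three, except those named in (c). For length two, $v_w$ has weight $2$ and $v_{-\theta}$ has degree $-2$, so $B_w$ has homogeneity zero.

(c) Since $W$ is the centre of $\fr m$, its inclusion in $\fr s$ induces an $\fr s_0$-map $H^3(\fr m)\otimes W\to H^3(\fr m,\fr s)$. Suppose $w\theta=\theta$. The vector $v_{-\theta}$ is a lowest weight vector of $W_\C$. Hence the map sends the Cartan product of $A_w$ and $W_\C$ isomorphically onto $B_w$. By multiplicity one, no other summand maps to $B_w$. So the $B_w$-component of $\gamma\otimes z_0$ is the Cartan product of $z_0$ with the $A_w$-component of $\gamma$.

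A Cartan product of two nonzero vectors is nonzero: by the Borel--Weil theorem it is the product of two nonzero sections of line bundles on an irreducible variety. This proves the claim on the kernel. Finally, for the exceptional elements $\Phi_w=\{\varepsilon_i\mp\varepsilon_5:i=2,3,4\}$, which consists of roots of degree one.
\end{proof}

In every row, $\fr s$ is the Tanaka prolongation of $\fr m$ \cite{Yamaguchi}. A distribution with symbol $\fr m$ therefore has a canonical normal Cartan connection modelled on $X$. This connection is flat by Lemma \ref{lem:kostant}(b); see \cite[\S\S3.1, 4.3]{CS}. Together with the Liouville theorem for Cartan geometries, this gives the following known statement.

\begin{proposition}[Yamaguchi]\label{prop:flat}
Every distribution with symbol $\fr m$ is locally equivalent to $(X,\D)$. Every equivalence between connected open subsets of $X$ is the restriction of a unique element of $S$.
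\end{proposition}

\section{Local uniformization}

In this section $\fr n$ is taken from Table \ref{tab:models}, and $\Ho$ is a distribution of type $\fr n$.

\subsection{The obstruction to integrability}

We regard $\fr g=H\oplus V\oplus\fr g_0$ as a linear subspace of $\fr s$. It is a complement to the ideal $\R z_0$ in the subalgebra $\fr m\oplus\fr g_0$, and the quotient by this ideal is the Lie algebra $\fr g$. A cochain on $\fr n$ with values in $\fr g$ thus becomes a cochain on $\fr m$ with values in $\fr s$.

Extend $\omega_0$ and $\chi$ by zero to the other summands. For $c\in\Lambda^2\fr n^*\otimes\fr g$, put
\[
\Gamma_c(u,v,w)=\sum_{\rm cyclic}\omega_0\big(c(u,v),w\big).
\]
For $u\in\fr m$ and $y\in\fr g$, the $z_0$-component of $[u,y]$ is $\omega_0(u,y)-\zeta(u)\chi(y)$. Therefore
\begin{equation}\label{eq:key}
\partial c=0\quad\Longrightarrow\quad\delta c=-\big(\Gamma_c+\zeta\wedge\chi(c)\big)\otimes z_0 .
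\end{equation}
For a cocycle $c$, the form $\Gamma_c+\zeta\wedge\chi(c)$ is thus $\delta$-closed, and \emph{its class lies in the kernel described in Lemma \ref{lem:kostant}(c)}. If $c$ has homogeneity $j$, this class has weight $j+2$.

These cochains have a geometric meaning. Given a local form $\varpi$ as in Section \ref{s:symbols}, set
\[
\Omega(Y,Z)=\omega_0(\varpi_{-1}Y,\varpi_{-1}Z),\qquad \alpha=\chi(\varpi_0).
\]
The definition of $\kappa$ gives
\begin{equation}\label{eq:dOmega}
d\Omega+\alpha\wedge\Omega=\Gamma_\kappa,\qquad d\alpha=\chi(\kappa).
\end{equation}

More generally, let $\Omega$ be any local two-form whose restriction to $\Ho$ spans $\ell$. Let $\fr o$ be the class of $d\Omega|_\Ho$ modulo products of one-forms with sections of $\ell$ and with components of $\mathcal L$. The vanishing of $\fr o$ does not depend on the choice of $\Omega$. In a frame, $\fr o$ takes values in the weight three part of $H^3(\fr m)$. By \eqref{eq:dOmega} it is the class of $\Gamma_{\kappa_1}$.

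\begin{proposition}\label{prop:int}
The distribution $\Ho$ is integrable if and only if $\fr o=0$. This always holds if $m\ge6$.
\end{proposition}

\begin{proof}
If $\kappa_1=0$, then $\fr o=0$. For any compatible pair we have $\chi(\kappa_1)=0$ for reasons of degree. So \eqref{eq:key} gives $\fr o\otimes z_0=0$, and Lemma \ref{lem:kostant}(c) gives $\fr o=0$ when $m\ge6$.

Suppose that $\fr o=0$. Let $c$ be the value of $\kappa_1$ at a point, and write $\Gamma_c=\delta\beta$ with $\beta$ of weight $3$. By \eqref{eq:key}, $c+\beta\otimes z_0$ is a cocycle of homogeneity one. By Lemma \ref{lem:kostant}(b),
\[
c+\beta\otimes z_0=\delta\psi,\qquad \psi\in\operatorname{Hom}(H,\fr s_0)\oplus\operatorname{Hom}(W,H).
\]
We may add to $\psi$ the coboundary of an element of $\fr s_1$. By Lemma \ref{lem:model} we can thereby arrange that $\psi(z_0)=0$.

Evaluating on $(z_0,x)$ with $x\in H$ now gives $[z_0,\psi(x)]=\beta(z_0,x)z_0$. Hence $\psi(x)\in\fr g_0$. So $\psi$ is a cochain on $\fr n$ with values in $\fr g$, and reduction modulo $z_0$ gives $c=\partial\psi$.
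\end{proof}

\begin{remark}\label{rem:CR}
For $(n,m)=(8,5)$, the algebra $\fr k$ is spanned by the complex structure $I=J_1\cdots J_5$. So $\Ho$ has an almost CR structure, canonical up to sign, for which $\mathcal L$ and $\ell$ have type $(1,1)$. \emph{The distribution is integrable if and only if this is a CR structure.}

Indeed, a compatible connection preserves $I$. If $\kappa_1=0$, its torsion vanishes on pairs of vectors in $\Ho^{1,0}$, so this bundle is involutive. Conversely, involutivity makes the $(3,0)$ and $(0,3)$ parts of $d\Omega|_\Ho$ vanish. These are the two exceptional summands in Lemma \ref{lem:kostant}(c), so $\fr o=0$.
\end{remark}

\subsection{A canonical closed two-form}

\begin{proposition}\label{prop:F}
Suppose that $\Ho$ is integrable. The closed two-forms $F$ for which $F|_\Ho$ is a section of $\ell$ form a local system of rank one. If $F\ne0$, then $F|_\Ho$ vanishes nowhere, and it is parallel in horizontal directions for every compatible pair with $\kappa_1=0$.
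\end{proposition}

\begin{proof}
By \eqref{eq:leading} and Lemma \ref{lem:kostant}(a), we have:
\begin{itemize}
\item[$(*)$] a closed two-form of weight $\ge3$ is zero, and so is a closed three-form of weight $\ge5$.
\end{itemize}

\emph{Existence.} Work locally with $\kappa_1=0$, so that $\kappa_2$ is a cocycle. The class of $\Gamma_{\kappa_2}+\zeta\wedge\chi(\kappa_2)$ has weight $4$. It vanishes by \eqref{eq:key} and Lemma \ref{lem:kostant}(c). Hence there are smooth functions $\beta$ and $b$, with values in $\Lambda^2V^*$ and $V^*$, such that
\[
\Gamma_{\kappa_2}+\zeta\wedge\chi(\kappa_2)=\delta(\beta+\zeta\wedge b)=\partial\beta-\omega_0\wedge b-\zeta\wedge\partial b .
\]
Here we used $\delta\zeta=-\omega_0$. In other words,
\[
\chi(\kappa_2)=-\partial b,\qquad \Gamma_{\kappa_2}+b\wedge\omega_0=\partial\beta .
\]

Regard $b$ and $\beta$ as differential forms. By \eqref{eq:dOmega} and the first identity, $d(\alpha+b)$ has weight $\ge3$. It vanishes by $(*)$, so locally $\alpha+b=df$. By \eqref{eq:dOmega} and the second identity,
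\[
d(e^f\Omega)=e^f(\Gamma_\kappa+b\wedge\Omega)=e^f\partial\beta+(\text{terms of weight}\ge5).
\]
Put $F=e^f(\Omega-\beta)$. Then $dF$ has weight $\ge5$, so $dF=0$ by $(*)$. The restriction $F|_\Ho=e^f\Omega|_\Ho$ spans $\ell$. It is horizontally parallel because $\nabla\Omega=-\alpha\otimes\Omega$ and $df=\alpha$ on $\Ho$.

\emph{Uniqueness.} Any other solution has the form $F'=hF+\sigma$, with $h$ a function and $\sigma$ of weight $\ge3$. The weight three part of $dF'=0$ reads
\[
\eta\wedge\omega_0+\partial\sigma_3=0,\qquad \eta=e^f\,dh|_\Ho .
\]
This says that $\delta(\sigma_3+\eta\wedge\zeta)=0$. So $\eta=0$ by Lemma \ref{lem:kostant}(a). As $\Ho$ is bracket-generating, $h$ is locally constant. Then $\sigma$ is closed, and it vanishes by $(*)$.
\end{proof}

\subsection{The uniformization theorem}

Let $\xi\in\fr s$, viewed as a vector field on $X$, be admissible modulo $\D$ at a point $x$. Near $x$ its flow lines are transverse to $\D$, and $\D$ projects to a distribution on the local space of flow lines. We denote this germ by $(X/\xi,x)$. Its symbol is the quotient of $\fr m$ by an admissible line. So it has type $\fr n$, by Lemma \ref{lem:model}.

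\begin{theorem}\label{thm:local}
Let $\fr n$ be as in Table \ref{tab:models}.
\begin{enumerate}[\rm(i)]
\item Every germ $(X/\xi,x)$ is integrable.
\item Every germ of an integrable distribution of type $\fr n$ is equivalent to some $(X/\xi,x)$. For $(n,m)=(8,6)$, $(16,7)$ or $(32,9)$, this applies to every distribution of type $\fr n$.
\item The equivalences from $(X/\xi,x)$ to $(X/\xi',x')$ are the maps induced by the elements $g\in S$ with $gx=x'$ and $g\xi\in\R\xi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\tau$ be the one-form near $x$ that vanishes on $\D$ and on the orthogonal complement of $\xi$ in $TX/\D$, and satisfies $\tau(\xi)=1$. It is $\xi$-invariant. So $-d\tau$ descends to a closed form $F$ on the quotient, whose restriction to $\Ho$ spans $\ell$. Thus $\fr o=0$, and Proposition \ref{prop:int} applies.

(ii) On a small open set $O\subset M$, take $F\ne0$ as in Proposition \ref{prop:F} and write $F=d\phi$. On $O\times\R$, with coordinate $t$ on $\R$ and projection $\pi$ to $O$, consider
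\begin{equation}\label{eq:lift}
\widetilde\Ho=\{Y:\ \pi_*Y\in\Ho,\ \tau(Y)=0\},\qquad\tau=dt-\phi .
\end{equation}
The Levi bracket of $\widetilde\Ho$ is the pair $(\mathcal L,F|_\Ho)$. Its symbol is therefore $\fr m$, and $\partial_t$ represents a nonzero multiple of $z_0$. By Proposition \ref{prop:flat}, $\widetilde\Ho$ is locally equivalent to $\D$, and the symmetry $\partial_t$ corresponds to an element $\xi\in\fr s$. This element is admissible, and its local quotient is $\Ho$. The last sentence of (ii) follows from Proposition \ref{prop:int}.

(iii) By the uniqueness in Proposition \ref{prop:F}, an equivalence matches the forms $F$ and $F'$ constructed in (i), once $\xi'$ is rescaled by a constant. The forms $\tau$ and $\tau'$ are then connection forms with the same curvature on local $\R$-bundles. So the equivalence lifts to a local diffeomorphism taking $(x,\xi,\tau)$ to $(x',\xi',\tau')$. The lift preserves $\D$, and hence extends to an element of $S$. The converse is immediate.
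\end{proof}

\section{Closed H-type manifolds}

\subsection{Global uniformization}

We first show that the canonical two-form carries topology.

\begin{lemma}\label{lem:nonexact}
Let $M$ be closed, with an integrable distribution whose type is in Table \ref{tab:models}. A nonzero global form $F$ as in Proposition \ref{prop:F} is not exact.
\end{lemma}

\begin{proof}
The frames in which $F|_\Ho=\pm\omega_0$ differ by elements of determinant $\pm1$. They define a smooth positive density $\mu$ on $M$. Let $\Lambda\in\Gamma(\Lambda^2\Ho)$ be the bivector inverse to $F|_\Ho$. For a local compatible pair with $\kappa_1=0$, both $\mu$ and $\Lambda$ are horizontally parallel.

The torsion $T$ of this pair has two further properties. First, $T(\Lambda)=-\mathcal L(\Lambda)=0$, because $V$ has no nonzero $\fr{so}(V)$-invariant vector. Second, for horizontal $Y$ the map $T(Y,\cdot)$ exchanges $\Ho$ and $\Ve$, so it has trace zero. It follows that $\operatorname{div}_\mu Y=\operatorname{tr}\nabla Y$ for every horizontal vector field $Y$.

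Let $\phi$ be a one-form, and let $Y$ be the horizontal field with components $Y^i=\Lambda^{ij}\phi_j$. Then
\[
\Lambda^{ij}(d\phi)_{ij}=2\Lambda^{ij}\nabla_i\phi_j=2\operatorname{div}_\mu Y .
\]
So the left side has integral zero. But $\Lambda^{ij}F_{ij}$ is a nonzero constant.
\end{proof}

\begin{proposition}\label{prop:bundle}
Let $M$ be closed and simply connected, with an integrable distribution $\Ho$ whose type is in Table \ref{tab:models}. Then $(M,\Ho)$ is the quotient of $(X,\D)$ by a circle subgroup of $S$ that acts freely and whose generator is admissible at every point.
\end{proposition}

\begin{proof}
Since $M$ is simply connected, there is a global form $F\neq0$. Its class is nonzero by Lemma \ref{lem:nonexact}. We do not yet know that this class is a multiple of an integral one, so we begin with a torus bundle.

Let $\pi:N\to M$ be the principal $T^b$-bundle whose Chern classes form a basis of $H^2(M;\Z)$. The manifold $N$ is closed and simply connected. There are a nonzero linear form $r$ on $\R^b$ and a connection $A$ on $N$ such that $\tau=r(A)$ satisfies $d\tau=-\pi^*F$. Let $T'\subset T^b$ be the connected subgroup with Lie algebra $\ker r$.

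The local leaf spaces of the foliation of $N$ by $T'$-orbits are open subsets of the manifolds $O\times\R$ in \eqref{eq:lift}. Their distributions all pull back to $\pi_*^{-1}\Ho\cap\ker\tau$. By Proposition \ref{prop:flat}, the foliation is thus defined by local submersions to $X$ that differ by elements of $S$. As $N$ is simply connected, these can be adjusted to form a global submersion $N\to X$.

The $T'$-orbits are the connected components of the fibres of this submersion, so they are closed. Hence $T'$ is a subtorus, and $N/T'$ is a principal circle bundle over $M$. The induced map $N/T'\to X$ is a local diffeomorphism between closed manifolds. By \eqref{eq:connected} it is a diffeomorphism. The circle action preserves $\D$, so it comes from a subgroup of $S$. Its generator is admissible, as in the proof of Theorem \ref{thm:local}.
\end{proof}

\subsection{Admissible circle actions}

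In the three Lorentzian rows $\fr s$ is of Hermitian type. Let $\fr s=\fr u\oplus\fr p$ be a Cartan decomposition with $E\in\fr p$. Let $U$ be the corresponding maximal compact subgroup of the identity component of $S$. As a complex representation of $\fr u$,
\[
\fr p=\Lambda^2\C^{k+4},\quad\C^{16},\quad\C^{27}
\qquad\text{for}\qquad
\fr u=\fr u(k+4),\quad\fr{so}(10)\oplus\R,\quad\fr e_6\oplus\R .
\]
The flag manifold is the orbit $X=U\cdot E\subset\fr p$.

Fix a Cartan subalgebra $\fr t\subset\fr u$, and let $\Pi$ be the set of weights of $\fr p$. These are the positive noncompact roots of $\fr s$. We regard them as real linear forms on $\fr t$, with weight spaces $\fr p_\gamma$. They generate the root lattice, and the Weyl group of $U$ permutes them transitively. Two distinct elements of $\Pi$ either are orthogonal or differ by a root of $\fr u$.

For $\gamma\in\Pi$, the coroot $h_\gamma\in\fr t$ and the plane $\fr p_\gamma$ span a copy of $\fr{sl}_2(\R)$. Choose $e_\gamma\in\fr p_\gamma$ acting on it with eigenvalues $0,\pm2$. The Weyl group is also transitive on orthogonal pairs in $\Pi$. The restricted root system of $\fr s$ has type $C$ or $BC$ \cite{Moore}, and our grading is the one defined by its second simple root. This means that
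\begin{equation}\label{eq:E}
e_\gamma+e_{\gamma'}\in X=U\cdot E\qquad\text{whenever }\gamma\perp\gamma'.
\end{equation}

\begin{lemma}\label{lem:cone}
An element $\xi\in\fr t$ is admissible at every point of $X$ if and only if the numbers $\gamma(\xi)$, $\gamma\in\Pi$, are all positive or all negative.
\end{lemma}

\begin{proof}
We may take $E=e_\gamma+e_{\gamma'}$. Let $\nu\ne0$ be an element of the copy of $\fr{sl}_2(\R)$ attached to $\gamma$ with $[e_\gamma,\nu]=2\nu$. Then $\nu\in\fr s_2\cong W^*$. It is an eigenvector, with nonzero eigenvalue, of $e_\gamma-e_{\gamma'}\in\fr{so}(W)\oplus\fr k$. So it is null. Its $\fr u$-component is a nonzero multiple of $h_\gamma$.

The stabilizer of $E$ in $U$ is transitive on the null lines of $W^*$. A vector is timelike exactly when no null covector annihilates it. Hence $\xi$ is admissible everywhere if and only if $B(\xi,\Ad_u\nu)\ne0$ for all $u\in U$. Equivalently, $B(\xi,\cdot)$ has no zero on the adjoint orbit of $h_\gamma$.

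This orbit is connected, and $B(\xi,\cdot)$ attains its extreme values on it at Weyl conjugates of $h_\gamma$. The values at these conjugates are a fixed nonzero multiple of the numbers $\gamma''(\xi)$, $\gamma''\in\Pi$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $\xi\in\fr t$ have integer weights $\gamma(\xi)$. The action of $\R/2\pi\Z$ on $X$ generated by $\xi$ is free if and only if $\gamma(\xi)$ and $\gamma'(\xi)$ are coprime whenever $\gamma\perp\gamma'$.
\end{lemma}

\begin{proof}
If $d>1$ divides $\gamma(\xi)$ and $\gamma'(\xi)$, the element of order $d$ fixes the point \eqref{eq:E}.

Conversely, assume coprimality, and let a nontrivial element of the circle fix $x\in X$. Its fixed space in $\fr p$ is the sum of the $\fr p_\gamma$ over a set $\Sigma\subset\Pi$ that contains no orthogonal pair. The differences of elements of $\Sigma$ are then roots of $\fr u$ forming a system of type $A_{|\Sigma|-1}$. Together with $\fr t$ they generate a subgroup of $U$ that acts on the fixed space as its full unitary group.

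So $x$ is conjugate to a multiple of some $e_\gamma$. This is impossible: the eigenspace of $\ad e_\gamma$ for its largest eigenvalue is a line, whereas that of $\ad E$ has dimension $m+1$.
\end{proof}

\begin{definition}
A \emph{weighting} is a function $a:\Pi\to\Z_{>0}$ of the form $a(\gamma)=\gamma(\xi)$, with $\xi\in\fr t$, such that $a(\gamma)$ and $a(\gamma')$ are coprime whenever $\gamma\perp\gamma'$. We write $M_a$ for the quotient of $(X,\D)$ by the circle that $\xi$ generates.
\end{definition}

\begin{theorem}\label{thm:closed}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $\fr n$ be $(8k,5)$, $(16,7)^+$ or $(32,9)$. The closed simply connected manifolds with an integrable distribution of type $\fr n$ are exactly the $M_a$. Integrability is automatic in the last two cases.
\item The spaces $M_a$ and $M_{a'}$ are equivalent if and only if $a$ and $a'$ are conjugate under the Weyl group of $U$. The symmetry algebra of $M_a$ is the centralizer of $\xi$ in $\fr u$, modulo $\R\xi$.
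\item No closed manifold with finite fundamental group carries a distribution of type $(8,6)$ or $(16,7)^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemmas \ref{lem:cone} and \ref{lem:free} and Theorem \ref{thm:local}(i), $M_a$ is a closed manifold with an integrable distribution of type $\fr n$. It is simply connected because $X$ is.

Conversely, the circle in Proposition \ref{prop:bundle} is conjugate to a subgroup of the maximal torus of $U$. After possibly reversing its orientation, the same two lemmas show that its weights form a weighting. The last assertion is Proposition \ref{prop:int}.

(ii) By Theorem \ref{thm:local}(iii), an equivalence gives $g\in S$ with $g\xi\in\R\xi'$. Since $\xi$ and $\xi'$ have no zero weight on $\fr p$, each fixes exactly one point of the symmetric space of $\fr s$. So $g$ normalizes $U$. After composing with an element of $U$, we may assume that it also normalizes $\fr t$. It then preserves $\Pi$ up to sign.

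In our three cases no nontrivial diagram automorphism fixes the noncompact simple root. So an automorphism of the root system that preserves $\Pi$ lies in the Weyl group of $U$. Both weightings are positive and primitive, hence they are conjugate. The converse is clear.

By Theorem \ref{thm:local}(iii) again, infinitesimal symmetries come from the elements of $\fr s$ that normalize $\R\xi$. Since $\ad\xi$ has imaginary eigenvalues, these centralize $\xi$, and so they lie in $\fr u$.

(iii) Pass to the universal cover. By Propositions \ref{prop:int} and \ref{prop:bundle}, there would be a free circle action on $X$ whose generator $\xi$ is nowhere tangent to $\D$. This excludes $X=F_4/\Spin(8)$, which has Euler characteristic $6$.

For $X=S^{15}$ we may assume that $\xi\in\fr{spin}(9)$, with rotation numbers $b_1\ge\dots\ge b_4\ge0$. Freeness forces all the numbers $|b_1\pm b_2\pm b_3\pm b_4|$ to be equal, so $b_2=b_3=b_4=0$. Then $\xi$ is orthogonal to a conjugate of $\fr{spin}(8)$. But $\D$ is the horizontal distribution of the Hopf fibration $\Spin(9)/\Spin(7)\to\Spin(9)/\Spin(8)$. So $\xi$ is tangent to $\D$ along a fibre, a contradiction.
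\end{proof}

\begin{remark}
The spaces of \cite{BGRV} with $(n,m)=(8k,5)$, $(16,7)$ and $(32,9)$ and positive structure constant are integrable, by Example \ref{ex:fol}. They are homogeneous under $[U,U]$. By (ii), they correspond to the constant weighting $a=1$.
\end{remark}

\subsection{Bazaikin spaces and positive curvature}

We recall the following from \cite{Bazaikin,FZ,Ziller}. Let $q_1,\dots,q_5$ be odd integers with $\gcd(q_i+q_j,q_k+q_l)=2$ whenever $i,j,k,l$ are distinct. The \emph{Bazaikin space} is the manifold
\[
B_q=\{\operatorname{diag}(z^{q_1},\dots,z^{q_5}):|z|=1\}\,\backslash\,\Un(5)\,/\,(\Sp(2)\times\Un(1)).
\]
Its standard metric has positive sectional curvature if and only if the sums $q_i+q_j$, $i<j$, all have the same sign. Replacing $q$ by $-q$ does not change $B_q$.

\begin{corollary}\label{cor:baz}
\leavevmode
\begin{enumerate}[\rm(i)]
\item A closed simply connected $13$-manifold carries an integrable H-type distribution of rank $8$ if and only if it is diffeomorphic to a Bazaikin space $B_q$ with $q_i+q_j>0$ for all $i<j$.
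\item The closed simply connected integrable H-type manifolds of dimension at least $13$ with $n\le2m$ are $S^{15}$, $F_4/\Spin(8)$ and these Bazaikin spaces. In particular, they all admit metrics of positive sectional curvature.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $\Pi=\{\varepsilon_i+\varepsilon_j:1\le i<j\le5\}$, and two weights are orthogonal when their index sets are disjoint. The manifold $X$ is the orbit of $e_1\wedge e_2+e_3\wedge e_4$ in $\Lambda^2\C^5$, which is $\Un(5)/(\Sp(2)\times\Un(1))$.

An integer-valued linear function on $\Pi$ has the form $a_{ij}=\frac12(q_i+q_j)$, where the $q_i$ are integers of the same parity. Suppose they were all even. Among the five integers $q_i/2$ there are two disjoint pairs with even sum, which violates coprimality. So for a weighting the $q_i$ are odd. The conditions defining a weighting are then exactly Bazaikin's, and $M_a=B_q$.

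(ii) The hypotheses give $m\ge5$. By the dimensions of Clifford modules, $(n,m)$ is $(8,5)$, $(8,6)$, $(8,7)$ or $(16,8)$. The first two cases are covered by (i) and Theorem \ref{thm:closed}(iii).

In the last two cases the symbol is the algebra $\fr m$ of a Euclidean row of Table \ref{tab:models}. By Proposition \ref{prop:flat}, the manifold develops onto $X$ by a covering, which is a diffeomorphism by \eqref{eq:connected}. Finally, $F_4/\Spin(8)$ has positive curvature by \cite{Wallach}.
\end{proof}

\subsection{Infinite families in dimensions 23 and 41}

\begin{corollary}\label{cor:infinite}
For each of the types $(8,5)$, $(16,7)^+$ and $(32,9)$, infinitely many pairwise non-homeomorphic closed simply connected manifolds carry an integrable distribution of that type. These distributions can be chosen with abelian symmetry algebra, of dimension $4$, $5$ and $6$ respectively.
\end{corollary}

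\begin{proof}
Let $\xi_0$ be the central element of $\fr u$ with all weights equal to $1$. Choose $\eta\in\fr t\cap[\fr u,\fr u]$ with pairwise distinct integer weights on $\fr p$. Let $D$ be a positive integer divisible by all differences of these weights, and put
\[
\xi=t\xi_0+D\eta,\qquad t\equiv1\pmod D .
\]
A prime dividing two of the weights of $\xi$ would divide $D$, and hence $t$, which is impossible. So $\xi$ defines a weighting $a$ for all large $t$. The weights are distinct, so the centralizer of $\xi$ is $\fr t$. Theorem \ref{thm:closed}(ii) then gives the symmetry algebra.

Write $X=U/L$. In these three cases the Lie algebra of $L$ is $\fr l=\fr{so}(m)\oplus\fr{so}(2)$. It is not contained in $[\fr u,\fr u]$, because $X$ is simply connected. Restriction from $\fr u$ to $\fr l$ is therefore an isomorphism between their two-dimensional spaces of invariant quadratic forms. Consequently the equivariant Pontryagin class of $X$, a nonzero element of $H^4_U(X;\R)=H^4(BL;\R)$, comes from a nonzero invariant quadratic form $Q$ on $\fr u$.

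Restricting to the circle, and normalizing $Q$ suitably, we obtain
\[
p_1(M_a)=Q(\xi)\,e^2,
\]
where $e$ is the Euler class of $X\to M_a$. By \eqref{eq:connected} and the Gysin sequence, $e$ generates $H^2(M_a;\Z)$ and $e^2\ne0$ over $\R$. By Novikov's theorem on rational Pontryagin classes, $Q(\xi)$ is a homeomorphism invariant of $M_a$. Finally, $Q(\xi)=c_1t^2+c_2D^2$ with $(c_1,c_2)\ne(0,0)$, and this takes infinitely many values as $t$ and $D$ vary.
\end{proof}

\begin{remark}
In these three cases $\Pi$ has $10$, $16$ and $27$ elements. It is the configuration of lines on a del Pezzo surface of degree $5$, $4$ and $3$ respectively, with orthogonal roots corresponding to lines that meet. A weighting is then an ample divisor class whose degrees on any two meeting lines are coprime. The anticanonical class gives the homogeneous example, and the quintic surface gives the Bazaikin spaces.
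\end{remark}

\end{document}
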